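\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\R}{{\bf R}}
\newcommand{\Hk}{{\bf H}}
\newcommand{\M}{{\cal M}}

\begin{document}
\title{A Short Proof of the Gaussian Limit for Linear Statistics of
Positive Hermitian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basor showed that linear statistics at the hard edge of the Laguerre
ensemble are asymptotically Gaussian by finding the asymptotics of the
determinant of a truncated Bessel operator. A short proof is given here.
Seen from the point of truncation, the Bessel operator converges strongly
to a convolution. This fact and the convergence of the variance turn out
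to determine the whole distribution. The proof covers every order
$\nu>-1$ and every value of the Fourier variable, and it needs only one
integrable derivative.
\end{abstract}

\section{Introduction}

The eigenvalues of an $N\times N$ positive Hermitian matrix from the
Laguerre ensemble of order $\nu>-1$ have the joint density
\[
\frac1{N!}\det\big({\cal K}_N(x_i,x_j)\big)_{i,j=1}^N,\qquad
{\cal K}_N(x,y)=\sum_{n=0}^{N-1}\phi_n(x)\phi_n(y),
\]
where the $\phi_n$ are the orthonormal Laguerre functions of that order.
The eigenvalues near the origin can be studied through the linear
statistic $\sum_i f(\sqrt{4Nx_i}/\alpha)$, with $f$ real and integrable.
Let $\check\phi(k)$ be the limit of its characteristic function as
$N\ra\infty$. The main theorem of Basor \cite{Ba} states that, as
$\alpha\ra\infty$,
\begin{equation}\label{main}
\check\phi(k)\sim\exp\left\{\frac{ik\alpha}{\pi}\int_0^\infty f(x)\,dx
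-\frac{ik\nu}{2}f(0)
-\frac{k^2}{2\pi^2}\int_0^\infty x\,C(f)(x)^2\,dx\right\},
\end{equation}
where $C(f)(x)=\int_0^\infty f(t)\cos xt\,dt$. It is proved there for
$\nu>-1/2$, for small $k$, and for $f$ with $[\nu]+2$ integrable
derivatives. The case $\nu=-1/2$ is treated by a separate argument.

The function $\check\phi$ is the Fredholm determinant of a truncated
Bessel operator. In \cite{Ba} the trace of each power of this operator is
written as a multiple Mellin integral of hypergeometric functions and is
evaluated by residues and an identity of Kac. The variance had been found
earlier by Basor and Tracy \cite{BT}. The closest work to ours is the more
transparent proof of Basor and Ehrhardt \cite{BE}, which allows all
$\nu>-1$ and symbols of any size. They show, by a series of delicate
estimates, that a Bessel operator differs from a Wiener-Hopf operator by a
Hilbert-Schmidt operator, and they then work in Banach algebras of
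operator sequences. Gorbunov \cite{Go} obtained an exact identity and a
rate of convergence from trace norm estimates for the same difference,
using \cite{BE} to identify the constant.

Our proof needs no such estimate, and it does not assume any form of the
Strong Szeg\H{o} Limit Theorem. The idea is this. If the origin is moved
to the point of truncation, the Bessel operator tends strongly to a
convolution, by the Riemann-Lebesgue lemma. The variance is the squared
Hilbert-Schmidt norm of an off-diagonal block of the operator, and it
tends to the corresponding quantity for the convolution. In a Hilbert
space, weak convergence and convergence of the norms imply convergence in
norm. Hence the block converges in the Hilbert-Schmidt norm, and this is
enough to pass to the limit in the logarithmic derivative of the
determinant.

Several ingredients are borrowed. The principle that fluctuations are
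governed by strong limits of shifted operators is due to Breuer and Duits
\cite{BD2}, who treat banded matrices; Deleporte and Lambert \cite{DL} use
a related reduction for Schr\"odinger operators. Bounds for such
determinants by the Hilbert-Schmidt norm of a commutator appear in
\cite{BD1}, and the passage from weak to norm convergence in trace ideals
is standard \cite[Ch.~2]{Si}. The calculation for a convolution is the
factorization argument of Widom \cite{Wi}, in a differentiated form like
the one used in \cite{Ba} for $\nu=-1/2$. The calculation of the mean
also follows the outline of \cite{Ba}. Normal families are used as in
Johansson's proof of Szeg\H{o}'s theorem \cite{Jo}.

Section 2 lists the classical facts that we use and recalls why
$\check\phi$ is a determinant. Section 3 finds the mean and the variance
and treats convolutions. Section 4 proves (\ref{main}) for all $\nu>-1$
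and all real $k$, assuming only that $f$ and $f'$ are integrable. It also
gives the theorem of \cite{BE} for complex symbols.

\section{Preliminaries}

Fix $\nu>-1$ and put
\[
m=\nu+\tfrac12,\qquad p(x)=\sqrt x\,J_\nu(x),\qquad
q(x)=\sqrt x\,J_{\nu+1}(x).
\]
The following facts are in \cite{Wa}. Near zero, $p=O(x^m)$ and
$q=O(x^{m+1})$. The recurrence relations are
\begin{equation}\label{rec}
p'=\frac mx\,p-q,\qquad q'=p-\frac mx\,q .
\end{equation}
As $x\ra\infty$, with $\omega=x-m\pi/2$,
\begin{equation}\label{asy}
\begin{split}
p(x)&=\sqrt{2/\pi}\,\Big(\cos\omega-\frac{m(m-1)}{2x}\sin\omega\Big)+O(x^{-2}),\\
q(x)&=\sqrt{2/\pi}\,\Big(\sin\omega+\frac{m(m+1)}{2x}\cos\omega\Big)+O(x^{-2}).
\end{split}
\end{equation}
Finally, the improper integral $\int_0^\infty J_\nu J_{\nu+1}\,dx$ equals
$1/2$.

The Hankel transform $\Hk$, with kernel $p(xt)$, is self-adjoint and
unitary on $L_2(0,\infty)$ (see \cite{Ti}). Let $\M_g$ be multiplication
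by $g$, and let $P_\alpha$ be the projection onto $L_2(0,\alpha)$. For
bounded $g$ define
\[
B(g)=\Hk\M_g\Hk,\qquad
B_\alpha(g)=P_\alpha B(g)P_\alpha\ \mbox{ on }L_2(0,\alpha).
\]
A dilation turns $B_\alpha(g)$ into the operator of the same name in
\cite{Ba}. The projection $\Hk P_\alpha\Hk$ has the kernel
\begin{equation}\label{lom}
K_\alpha(s,t)=\int_0^\alpha p(sx)p(tx)\,dx
=\frac{s\,q(\alpha s)p(\alpha t)-t\,p(\alpha s)q(\alpha t)}{s^2-t^2},
\end{equation}
as one checks by differentiating in $\alpha$ and using (\ref{rec}). Note
that $K_\alpha(s,t)=\alpha K_1(\alpha s,\alpha t)$. By unitarity,
\[
\rho(s):=K_1(s,s)=\frac1s\int_0^s p(x)^2\,dx=\int_0^\infty K_1(s,t)^2\,dt .
\]
The function $\rho$ is integrable on $(0,1)$ and bounded on $(1,\infty)$.

For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and
Hilbert-Schmidt norms; see \cite{Si} for their properties and those of
determinants. If $g\in L_1\cap L_\infty$, then $\M_{|g|^{1/2}}\Hk P_\alpha$
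has a square integrable kernel. So $B_\alpha(g)$ is a product of two
Hilbert-Schmidt operators, and
\begin{equation}\label{trace}
\tr B_\alpha(g)=\int_0^\infty g(t)\,\alpha\rho(\alpha t)\,dt,\qquad
\|B_\alpha(g)\|_1\le\int_0^\infty |g(t)|\,\alpha\rho(\alpha t)\,dt<\infty .
\end{equation}
For $b\in L_1\cap L_\infty$ we may therefore set
\[
D_\alpha(b)=\det\big(I+B_\alpha(e^b-1)\big).
\]

We write $\hat g=C(g)/\pi$, which is the Fourier transform of the even
extension of $g$, and $V(g)=\int_0^\infty u\,\hat g(u)^2\,du$. For
$g\in L_1\cap L_\infty$ we have the familiar identity
\begin{equation}\label{pl}
\int_0^\infty u|\hat g(u)|^2du=\frac1{4\pi^2}\int_0^\infty\!\!\int_0^\infty
|g(s)-g(t)|^2\left\{\frac1{(s-t)^2}+\frac1{(s+t)^2}\right\}ds\,dt .
\end{equation}
Indeed, the double integral is half of
$\iint_{\R^2}|g(s+h)-g(s)|^2h^{-2}\,ds\,dh$. Apply Plancherel's theorem
in $s$ and use $\int_\R|e^{iuh}-1|^2h^{-2}dh=2\pi|u|$.

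The link with random matrices is known \cite{Ba}. It plays no part in the
asymptotic analysis, but we include a proof for completeness.

\begin{theorem}\label{link}
If $f\in L_1\cap L_\infty$ and $k$ are real, then
$\check\phi(k)=D_\alpha(ikf)$.
\end{theorem}

\noindent Proof: In the variable $t=\sqrt{4Nx}$ the correlation kernel is
$G_N(s,t)=\frac{\sqrt{st}}{2N}{\cal K}_N(\frac{s^2}{4N},\frac{t^2}{4N})$,
and it tends pointwise to $K_1(s,t)$ \cite{TW}. With $\sigma=e^{ikf}-1$,
the characteristic function for finite $N$ is
\[
\sum_{n\ge0}\frac1{n!}\int_{(0,\infty)^n}\det\big(G_N(t_i,t_j)\big)
\prod_{i=1}^n\sigma(t_i/\alpha)\,dt_i .
\]
The Hille-Hardy formula \cite[\S5.1]{Sz} says that
\[
\sum_{n\ge0}r^n\phi_n(x)^2=\frac{r^{-\nu/2}}{1-r}\,
e^{-x(1+r)/(1-r)}\,I_\nu\Big(\frac{2x\sqrt r}{1-r}\Big),\qquad 0<r<1.
\]
Take $N\ge2$ and $r=1-1/N$, so that $r^n\ge1/e$ for $n<N$. This gives
$G_N(t,t)\le c\,t\,e^{-w}I_\nu(w)$ with $w=\sqrt r\,t^2/2$. Thus,
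uniformly in $N$, $G_N(t,t)$ is $O(t^{2\nu+1})$ for $t\le1$ and $O(1)$ for
$t\ge1$. By Hadamard's inequality and dominated convergence, the series
tends to the Fredholm series of the kernel $\sigma(s/\alpha)K_1(s,t)$, or
equivalently of $\sigma(s)K_\alpha(s,t)$. By (\ref{lom}) and the identity
$\det(I+XY)=\det(I+YX)$, its sum is $\det(I+B_\alpha(\sigma))$.

\section{The Mean, the Variance, and the Convolution Case}

From now on $b$ is absolutely continuous on $[0,\infty)$ and
$b,b'\in L_1$, unless we say otherwise. In particular $b$ is bounded and
tends to zero at infinity. We start with the mean.

\begin{lemma}\label{mean}
As $\alpha\ra\infty$,
\[
\tr B_\alpha(b)=\frac\alpha\pi\int_0^\infty b(t)\,dt-\frac\nu2\,b(0)+o(1).
\]
\end{lemma}

\noindent Proof: For any constant $c$, (\ref{rec}) gives
\[
\frac d{dx}\Big\{\frac x2(p^2+q^2)-c\,pq\Big\}
=\frac12(p^2+q^2)+(m-c)(p^2-q^2),
\]
and the expression in braces vanishes at zero. The choice $c=\nu$ shows
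that $\rho=\frac12(p^2+q^2)-\nu J_\nu J_{\nu+1}$. The choice $c=m$,
together with (\ref{asy}), shows that
\[
\frac12\int_0^x(p^2+q^2)=\frac x2(p^2+q^2)-m\,pq=\frac x\pi+O(1/x).
\]
Hence $R(x)=\int_0^x(\rho-1/\pi)$ is bounded and tends to $-\nu/2$. By
(\ref{trace}), an integration by parts and dominated convergence,
\[
\tr B_\alpha(b)-\frac\alpha\pi\int_0^\infty b(t)\,dt
=-\int_0^\infty b'(t)R(\alpha t)\,dt\ \ra\ -\frac\nu2\,b(0).
\]

The next quantity equals $\tr\{B_\alpha(b^2)-B_\alpha(b)^2\}$, the
variance.

\begin{lemma}\label{var}
If $b$ is real and $V(b)<\infty$, then
$\|(I-P_\alpha)B(b)P_\alpha\|_2^2\ra V(b)$ as $\alpha\ra\infty$.
\end{lemma}

\noindent Proof: The squared norm is half that of the commutator
$[P_\alpha,B(b)]$. After conjugation by $\Hk$ it becomes
\[
\frac12\int_0^\infty\!\!\int_0^\infty(b(s)-b(t))^2K_\alpha(s,t)^2\,ds\,dt .
\]
The region where $s$ or $t$ is less than $1/\alpha$ contributes at most
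\[
\int_0^1\!\int_0^\infty\big(b(s/\alpha)-b(t/\alpha)\big)^2K_1(s,t)^2\,dt\,ds .
\]
This tends to zero by dominated convergence, since $\int_0^1\rho<\infty$.

In the remaining region, (\ref{lom}) and (\ref{asy}) give
$|K_\alpha(s,t)|\le c/|s-t|$. They also show that $K_\alpha-S_\alpha\ra0$
for fixed $s\ne t$, where
\[
S_\alpha(s,t)=\frac{\sin\alpha(s-t)}{\pi(s-t)}
+\frac{\sin(\alpha(s+t)-m\pi)}{\pi(s+t)} .
\]
The function $(b(s)-b(t))^2/(s-t)^2$ is integrable by (\ref{pl}). So, with
an error $o(1)$, we may replace $K_\alpha$ by $S_\alpha$ and integrate
over the whole quadrant. Now $S_\alpha^2$ is the sum of
\[
\frac1{2\pi^2}\left\{\frac1{(s-t)^2}+\frac1{(s+t)^2}\right\}
\]
and four cosines, with phases $2\alpha(s-t)$, $2\alpha(s+t)-2m\pi$,
$2\alpha s-m\pi$ and $2\alpha t-m\pi$. Their coefficients are independent
of $\alpha$ and are bounded by $(s-t)^{-2}$. The Riemann-Lebesgue lemma
removes these four terms, and (\ref{pl}) finishes the proof.

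\bigskip

We turn to operators on $L_2(\R)$. Let $P$ be the projection onto
$L_2(0,\infty)$ and let $Q=I-P$. Suppose that $A$ is bounded and
self-adjoint and that $QAP$ is Hilbert-Schmidt. On the range of $P$ the
operator $T=Pe^AP$ satisfies $T\ge e^{-\|A\|}$, so it is invertible. The
formula $[P,e^A]=\int_0^1e^{sA}[P,A]e^{(1-s)A}ds$ shows that
$\|Pe^AQ\|_2\le e^{\|A\|}\|QAP\|_2$. We can therefore define
\[
\Lambda(A)=\tr\big\{T^{-1}(Pe^AQ)(QAP)\big\},
\]
and we have
\begin{equation}\label{bound}
\|T^{-1}Pe^AQ\|_2\le e^{2\|A\|}\|QAP\|_2,\qquad
|\Lambda(A)|\le e^{2\|A\|}\|QAP\|_2^2 .
\end{equation}
In Section 4, $\Lambda$ will appear as the logarithmic derivative of the
determinant with the mean removed. The following observation takes the
place of the operator estimates in earlier proofs.

\begin{lemma}\label{cont}
Suppose that $A_n$ are uniformly bounded self-adjoint operators, that
$A_n\ra A$ strongly, and that $\|QA_nP\|_2\ra\|QAP\|_2<\infty$. Then
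$\Lambda(A_n)\ra\Lambda(A)$.
\end{lemma}

\noindent Proof: The power series shows that $e^{A_n}\ra e^A$ strongly.
Also $T_n^{-1}-T^{-1}=T_n^{-1}(T-T_n)T^{-1}\ra0$ strongly. Thus
$X_n=QA_nP$ and $Y_n=T_n^{-1}Pe^{A_n}Q$ converge strongly to the
corresponding operators $X$ and $Y$ for $A$. By (\ref{bound}) both
sequences are bounded in the Hilbert space of Hilbert-Schmidt operators.
Finite rank operators are dense in that space, so both converge weakly
there. Since $\|X_n\|_2\ra\|X\|_2$, it follows that $\|X_n-X\|_2\ra0$.
Hence $\tr Y_nX_n\ra\tr YX$.

\bigskip

For $g\in L_1\cap L_\infty$, let $L(g)$ be the operator on $L_2(\R)$ with
kernel $\hat g(u-v)$. It is the Fourier multiplier given by the even
extension of $g$, so $L(g)L(h)=L(gh)$ and $\|L(g)\|=\|g\|_\infty$.
Integrating the squared modulus of the kernel over $u<0<v$ gives
\begin{equation}\label{corner}
\|QL(g)P\|_2^2=\int_0^\infty u|\hat g(u)|^2\,du .
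\end{equation}

\begin{lemma}\label{conv}
If $b$ is any real function in $L_1\cap L_\infty$ with $V(b)<\infty$, then
$\Lambda(L(b))=V(b)$.
\end{lemma}

\noindent Proof: Suppose first that $\hat b\in L_1$. Write
$A=L(b)=A_++A_-$, where $A_+$ and $A_-$ are convolution with the parts of
$\hat b$ on the positive and negative half-lines. These operators commute,
and $QA_+P=PA_-Q=0$. On the range of $P$ put $W_\pm=PA_\pm P$ and
$W=W_++W_-$. Then
\[
T=Pe^{A_-}e^{A_+}P=e^{W_-}e^{W_+},\qquad
Pe^AAP=Pe^{A_-}Ae^{A_+}P=e^{W_-}We^{W_+}.
\]
Since $Pe^AQAP=Pe^AAP-TW$, we obtain
\[
T^{-1}Pe^AQAP=e^{-W_+}We^{W_+}-W=\int_0^1e^{-sW_+}[W,W_+]\,e^{sW_+}\,ds .
\]
The commutator is
\[
W_-W_+-W_+W_-=PA_-A_+P-PA_+PA_-P=PA_+QA_-P=(QAP)^*(QAP).
\]
It has trace $V(b)$ by (\ref{corner}), and so does the integrand for each
$s$.

In general, let $b_n$ be the Poisson averages of $b$, so that
$\hat b_n(u)=e^{-|u|/n}\hat b(u)\in L_1$. They are uniformly bounded and
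tend to $b$ almost everywhere, so $L(b_n)\ra L(b)$ strongly. Also
$V(b_n)\ra V(b)$ by monotone convergence. Now apply Lemma \ref{cont}.

\section{The Bessel Case}

We move the origin to the point $\alpha$. Define an isometry $U_\alpha$
from $L_2(0,\infty)$ into $L_2(\R)$ by $(U_\alpha\psi)(u)=\psi(\alpha-u)$
for $u<\alpha$ and $(U_\alpha\psi)(u)=0$ otherwise. Put
\[
L_\alpha(g)=U_\alpha B(g)U_\alpha^* .
\]
Then $L_\alpha(g)L_\alpha(h)=L_\alpha(gh)$,
$\|L_\alpha(g)\|=\|g\|_\infty$ and $PU_\alpha=U_\alpha P_\alpha$. It
follows that, for $A=L_\alpha(b)$,
\begin{equation}\label{dict}
\begin{gathered}
\det Pe^AP=D_\alpha(b),\qquad \tr PAP=\tr B_\alpha(b),\\
\|QAP\|_2=\|(I-P_\alpha)B(b)P_\alpha\|_2,
\end{gathered}
\end{equation}
where the determinant is taken on the range of $P$.

\begin{lemma}\label{strong}
If $g\in L_1\cap L_\infty$, then $L_\alpha(g)\ra L(g)$ strongly as
$\alpha\ra\infty$.
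\end{lemma}

\noindent Proof: Let $u$ and $v$ stay in a bounded set, and put
$x=\alpha-u$, $y=\alpha-v$. For large $\alpha$ the kernel of $L_\alpha(g)$
at $(u,v)$ is $\int_0^\infty g(t)p(xt)p(yt)\,dt$. By (\ref{asy}) and the
bound near zero,
\[
p(t)=\sqrt{2/\pi}\,\cos(t-m\pi/2)+r(t),\qquad r\in L_2(0,\infty).
\]
The function $t\mapsto r(xt)$ has $L_2$ norm $O(\alpha^{-1/2})$, and
$g\in L_2\cap L_\infty$. So the Schwarz inequality shows that the kernel
equals
\[
\hat g(u-v)+\frac1\pi\int_0^\infty g(t)\cos\big((x+y)t-m\pi\big)\,dt
+O(\alpha^{-1/2}).
\]
By the Riemann-Lebesgue lemma this tends to $\hat g(u-v)$, uniformly on
bounded sets. The operators are uniformly bounded, so $L_\alpha(g)\ra L(g)$
weakly. The same is true for $|g|^2$, and hence
\[
\|L_\alpha(g)\psi\|^2=(L_\alpha(|g|^2)\psi,\psi)\ra(L(|g|^2)\psi,\psi)
=\|L(g)\psi\|^2 .
\]
The convergence is therefore strong.

\bigskip

We can now evaluate the determinant.

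\begin{theorem}\label{det}
Let $\nu>-1$. Suppose that $b$ is complex-valued and absolutely continuous
on $[0,\infty)$, that $b,b'\in L_1$, and that
$\int_0^\infty x|C(b)(x)|^2dx<\infty$. Then, as $\alpha\ra\infty$,
\[
D_\alpha(b)\sim\exp\left\{\frac\alpha\pi\int_0^\infty b(x)\,dx-\frac\nu2\,b(0)
+\frac1{2\pi^2}\int_0^\infty x\,C(b)(x)^2\,dx\right\}.
\]
\end{theorem}

\noindent Proof: Put $F_\alpha(b)=D_\alpha(b)\exp(-\tr B_\alpha(b))$. By
Lemma \ref{mean} it is enough to show that $F_\alpha(b)\ra e^{V(b)/2}$.

First let $b$ be real. Put $A=L_\alpha(b)$ and $T(s)=Pe^{sA}P$. By
(\ref{trace}), $T(s)$ is differentiable in the trace norm, and
$T'(s)=T(s)PAP+Pe^{sA}QAP$. Thus
\[
\frac d{ds}\log\det T(s)=\tr T(s)^{-1}T'(s)=\tr PAP+\frac{\Lambda(sA)}s ,
\]
and (\ref{dict}) gives
\begin{equation}\label{key}
\log F_\alpha(b)=\int_0^1\Lambda(L_\alpha(sb))\,\frac{ds}s .
\end{equation}
Lemmas \ref{var} and \ref{strong}, with (\ref{corner}) and (\ref{dict}),
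supply the hypotheses of Lemma \ref{cont} along any sequence
$\alpha\ra\infty$. Therefore, by Lemma \ref{conv},
\[
\Lambda(L_\alpha(sb))\ra\Lambda(L(sb))=s^2V(b).
\]
By (\ref{bound}) and Lemma \ref{var} the integrand in (\ref{key}) is
uniformly bounded for large $\alpha$. So $\log F_\alpha(b)\ra V(b)/2$.

For complex $b$ we first note that
\begin{equation}\label{re}
|F_\alpha(b)|\le F_\alpha(\Re b).
\end{equation}
To see this, let $S=I+B_\alpha(e^{\Re b}-1)$, which is positive and
invertible on $L_2(0,\alpha)$. The operator
$Z=\M_{\exp(\Re b/2)}\Hk P_\alpha S^{-1/2}$ is an isometry, so
\[
S^{-1/2}\big(I+B_\alpha(e^b-1)\big)S^{-1/2}=Z^*\M_{\exp(i\Im b)}Z
\]
is a contraction. Its determinant $D_\alpha(b)/D_\alpha(\Re b)$ has
modulus at most one, and (\ref{re}) follows.

Now write $b=b_1+ib_2$, where $b_1$ and $b_2$ are real. Both satisfy the
hypotheses of the theorem. The functions $z\mapsto F_\alpha(b_1+zb_2)$ are
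entire. They are locally bounded, uniformly for large $\alpha$, by
(\ref{re}), (\ref{key}), (\ref{bound}) and Lemma \ref{var} applied to $b_1$
and $b_2$. For real $z$ they converge to the entire function
$\exp(V(b_1+zb_2)/2)$. By Vitali's theorem they do so for every $z$, and
we take $z=i$.

\bigskip

This contains Theorem 1.1 of \cite{BE}. There $b$ is continuous and
piecewise $C^2$ with $b,b''\in L_1$. Taylor's formula then gives
$b'\in L_1$, and two integrations by parts give $C(b)(x)=O(x^{-2})$.

The same integrations by parts show that the last integral in
(\ref{main}) is finite under the hypotheses of \cite{Ba} when $\nu\ge0$.
When $\nu<0$, however, $[\nu]+2=1$, and a single integrable derivative does
not force the integral to converge. Our final statement includes this
possibility.

\begin{theorem}
Let $\nu>-1$. Suppose that $f$ is real and absolutely continuous on
$[0,\infty)$ with $f,f'\in L_1$, and let $k\ne0$ be real. If
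$\int_0^\infty x\,C(f)(x)^2dx$ is finite, then, as $\alpha\ra\infty$,
\[
\check\phi(k)\sim\exp\left\{\frac{ik\alpha}{\pi}\int_0^\infty f(x)\,dx
-\frac{ik\nu}{2}f(0)
-\frac{k^2}{2\pi^2}\int_0^\infty x\,C(f)(x)^2\,dx\right\}.
\]
If the integral is infinite, then $\check\phi(k)\ra0$.
\end{theorem}

\noindent Proof: The first assertion is Theorem \ref{det} with $b=ikf$,
combined with Theorem \ref{link}.

For the second, let $\sigma=e^{ikf}-1$ and $X_\alpha=QL_\alpha(\sigma)P$.
Since $I+L_\alpha(\sigma)$ is unitary,
\[
|\check\phi(k)|^2=\det(I-X_\alpha^*X_\alpha)\le\exp(-\|X_\alpha\|_2^2).
\]
Lemma \ref{strong}, Fatou's lemma and (\ref{corner}) give
$\liminf\|X_\alpha\|_2^2\ge\int_0^\infty u|\hat\sigma(u)|^2du$. Because $f$
is uniformly continuous, there is a $\delta>0$ such that
$|\sigma(s)-\sigma(t)|\ge\frac12|k|\,|f(s)-f(t)|$ when $|s-t|<\delta$. The
integral in (\ref{pl}) for $f$ is infinite, and its part over
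$|s-t|\ge\delta$ is finite since $f\in L_2$. Hence the integral for
$\sigma$ is infinite too, and $\check\phi(k)\ra0$.

\end{document}
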